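\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\vv}{\mathrm{v}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title[Je\'smanowicz's conjecture for even exponents]
{On Je\'smanowicz's conjecture for even exponents and on its
Eisenstein analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $(a,b,c)$ be a primitive Pythagorean triple with $b$ even.
Je\'smanowicz (1956) conjectured that $a^x+b^y=c^z$ forces $x=y=z=2$.
We prove this, for every triple, when $y$ and $z$ are even. The
conjecture follows for an explicit set of triples of density one.
We also show that its analogue for $a^2+ab+b^2=c^2$, due to Terai and
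Takakuwa, has at most finitely many exceptions, all effectively bounded.
\end{abstract}

\maketitle

\section{The problem}\label{sint}

Let $m>n$ be coprime positive integers of opposite parity, and put
\begin{equation}\label{abc}
a=m^2-n^2,\qquad b=2mn,\qquad c=m^2+n^2 .
\end{equation}
In 1956, Sierpi\'nski~\cite{si} solved the equation
\begin{equation}\label{main}
a^x+b^y=c^z
\end{equation}
for the triple $(3,4,5)$. Je\'smanowicz~\cite{je} treated four more
triples and was led to the following statement.

\begin{conj}\label{cj}
The only solution of Eq.~\eqref{main} in positive integers is
$(x,y,z)=(2,2,2)$.
\end{conj}

Any other solution will be called \emph{exceptional}. There is none if
$n=1$ (Lu) or $m=n+1$ (Dem'janenko), and Styer~\cite{st} checked that
there is none if $\min(a,b)\le 10^6$. Many other families are listed in
the survey~\cite{lss}. The best understood triples are those with
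$mn\equiv2\pmod4$. For them, Han and Yuan~\cite{hy} proved the conjecture
as soon as $m+n$ has a prime factor not congruent to $1$ modulo $16$.

The usual attack has two steps. One first shows, by congruences and
reciprocity laws, that $x$, $y$, $z$ are even, and one then tries to
exclude exceptional solutions with even exponents. The first step is easy
for most triples, but the second has remained open. According to the
account in~\cite{gh}, it has been carried out under each of the following
assumptions, where $\vv_\ell$ denotes the $\ell$-adic valuation:
\begin{enumerate}
\item[$(\alpha)$] (Guo--Le) $mn\equiv 2\pmod 4$,

\item[$(\beta)$] (Miyazaki) $\vv_2(m^2)=\vv_2(n^2-1)$ or
$\vv_2(n^2)=\vv_2(m^2-1)$,

\item[$(\gamma)$] (Fu--Yang)
$m>\max\{10^{127550},\,n^{5127},\,n^{(\log n)^2}\}$,

\item[$(\delta)$] (Ghadermarzi~\cite{gh})
$m>\max\{10^{109948},\,n^{(\log n)^{3/2}}\}$.
\end{enumerate}
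Solutions with $x$ and $y$ even are also studied at length by
Miyazaki~\cite{mi}, who solves Eq.~\eqref{main} for several infinite
classes of triples.

We settle the problem of even exponents with no assumption on $m$ and
$n$. The parity of $x$ turns out to be irrelevant.

\begin{theorem}\label{teven}
If $(x,y,z)$ is a solution of Eq.~\eqref{main} in positive integers with
$y$ and $z$ even, then $x=y=z=2$.
\end{theorem}

The proof is elementary. We show that an exceptional solution of this kind
satisfies both $c>2^z$ and $c<2^z$. The first inequality comes from the
power of $2$ in $b$. The second, which is the new point, comes from a
truncated binomial series read modulo a power of $a+c$ or of $b+c$.

Every argument that makes $y$ and $z$ even now proves
Conjecture~\ref{cj} for the triples concerned. Here are two instances.

\begin{cor}\label{cprimes}
Conjecture~\ref{cj} holds for $(m,n)$ unless one of the following is true:
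\begin{enumerate}
\item[(i)] every prime factor of $m+n$ is $\equiv1\pmod4$;
\item[(ii)] every prime factor of $m+n$ is $\equiv1$ or $3\pmod8$, and
every prime factor of $m-n$ is $\equiv\pm1\pmod 8$;
\item[(iii)] every prime factor of $m^2-n^2$ is $\equiv\pm1\pmod8$.
\end{enumerate}
Only $O(N^2/\sqrt{\log N})$ pairs with $m\le N$ are left out.
\end{cor}

\begin{cor}\label{cclass}
Conjecture~\ref{cj} holds whenever $(m,n)$ is congruent modulo $8$ to one of
\[
(0,3),\ (3,0),\ (4,7),\ (7,4),\ (0,5),\ (5,0),\ (4,3),\ (3,4),\ (4,1).
\]
\end{cor}

These are nine of the sixteen classes with $4\mid mn$.

Our second subject is a parallel conjecture for triangles with an angle of
$120^\circ$. Let $a$, $b$, $c$ be positive integers with
\begin{equation}\label{eis}
a^2+ab+b^2=c^2,\qquad \gcd(a,b)=1 .
\end{equation}
Terai and Takakuwa~\cite{tt} conjectured that
\begin{equation}\label{eiseq}
a^{2x}+a^xb^y+b^{2y}=c^z
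\end{equation}
has no solution in positive integers besides $(1,1,2)$, and they
confirmed this for special triples. We prove it up to a finite set.

\begin{theorem}\label{teis}
There is an effectively computable absolute constant $c_0$ such that all
solutions of~\eqref{eis}--\eqref{eiseq} in positive integers with
$(x,y,z)\ne(1,1,2)$ satisfy $\max(c,x,y,z)\le c_0$.
\end{theorem}

An effective form of the $abc$ conjecture would bound the exponents in both
problems. Proofs of such forms were announced in December 2026 (see the
introduction of~\cite{ann}, and~\cite{iut} for an explicit inequality).
They would give another proof of Proposition~\ref{pz} below. Nothing in
this paper depends on them, and no computation is used.

Sections~\ref{sar} and~\ref{sbd} prepare the proofs of
Theorem~\ref{teven} and its corollaries, which are given in
Section~\ref{smain}. Theorem~\ref{teis} is proved in Section~\ref{seis}.
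We do not prove Conjecture~\ref{cj} in full. For the triples not covered
by the corollaries, our argument leaves open the solutions with $y$ or $z$
odd.

\section{Arithmetic restrictions}\label{sar}

Until the end of Section~\ref{smain}, the numbers $a$, $b$, $c$ are given
by~\eqref{abc}. They are pairwise coprime and greater than $1$, and
$4$ divides $b$. The lemmas of this section are standard.

\begin{lemma}\label{lmax}
An exceptional solution satisfies $z\ge2$ and $\max(x,y)>z$.
\end{lemma}

\begin{proof}
Since $a+b>c$, we have $z\ge 2$. If $x,y\le z$, then
\[
c^z=a^x+b^y\le a^z+b^z\le c^{z-2}(a^2+b^2)=c^z .
\]
Equality in the first inequality gives $x=y=z$, and equality in the second
gives $z=2$.
\end{proof}

\begin{lemma}\label{lfact}
Let $(x,y,z)$ be a solution of Eq.~\eqref{main} with $y$ and $z$ even.
There are odd integers $p>q\ge1$ such that
\begin{equation}\label{pq}
p^x+q^x=2c^{z/2},\qquad p^x-q^x=2b^{y/2}.
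\end{equation}
Moreover, $x>z/2$ and $y>z/2$.
\end{lemma}

\begin{proof}
The numbers $c^{z/2}+b^{y/2}$ and $c^{z/2}-b^{y/2}$ are positive, odd and
coprime, and their product is $a^x$. Hence they equal $p^x$ and $q^x$,
where $pq=a$. This gives~\eqref{pq}.

From $c^{z/2}<p^x\le a^x<c^x$ we get $x>z/2$, and in particular $x\ge2$.
Therefore
\[
2b^{y/2}=p^x-q^x\ge (p-q)\,p^{x-1}\ge 2p^{x/2},
\]
so that $c^y>b^y\ge p^x>c^{z/2}$.
\end{proof}

\begin{lemma}\label{ljac}
Let $(x,y,z)$ be a solution of Eq.~\eqref{main}. If $d$ and $d'$ are
positive divisors of $m+n$ and $m-n$ respectively, then the Jacobi symbols
satisfy
\[
\jac{-2}{d}^{y}=\jac{2}{d}^{z},\qquad
\jac{2}{d'}^{y}=\jac{2}{d'}^{z}.
\]
\end{lemma}

\begin{proof}
Both $d$ and $d'$ divide $a$ and are prime to $2n$. Eq.~\eqref{main} gives
$(-2n^2)^y\equiv(2n^2)^z\pmod d$ and $(2n^2)^y\equiv(2n^2)^z\pmod{d'}$.
\end{proof}

\section{Bounds for $c$}\label{sbd}

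\subsection{A lower bound}

Valuations have been used before to show that $c$ grows exponentially with
the exponents, see~\cite{cm} and~\cite{gh}. For us the base of the
exponential matters.

\begin{proposition}\label{plow}
If $(x,y,z)$ is an exceptional solution with $y$ and $z$ even, then
$c>2^z$.
\end{proposition}

\begin{proof}
Take $p$, $q$ from Lemma~\ref{lfact}. We first show that
\begin{equation}\label{sum}
p+q\ge 2^y .
\end{equation}
Put $s=\vv_2(x)$ and $e=\max\{\vv_2(p-q),\vv_2(p+q)\}$. It suffices to
prove that $e\ge y$. The smaller of the two valuations is $1$. Thus
$\vv_2(p^x-q^x)$ equals $e+s$ if $s\ge1$, and it equals $\vv_2(p-q)\le e$
if $s=0$. By~\eqref{pq}, in both cases
\begin{equation}\label{val}
e\ge 1+\frac y2\,\vv_2(b)-s .
\end{equation}
Since $\vv_2(b)\ge2$, this gives $e\ge y$ when $s\le1$.

Suppose that $s\ge2$. By Fermat's theorem, a difference of two nonzero
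fourth powers is never a nonzero square. As $c^z-a^x=b^y$, the number $z/2$
must be odd. Since $p^x\equiv q^x\equiv1\pmod{16}$, we find
\[
c\equiv c^{z/2}=\frac{p^x+q^x}{2}\equiv1\pmod 8 .
\]
Hence $4\mid mn$, that is, $\vv_2(b)\ge3$. Next, $a^2=(c-b)(c+b)>c$ gives
$c^x<a^{2x}<c^{2z}$. Together with Lemma~\ref{lfact} and the inequality
$y\le2^{y/2}$, valid for even $y$, this yields
\[
2^s\le x<2z<4y\le 2^{y/2+2}.
\]
So $s\le y/2+1$, and~\eqref{val} again gives $e\ge y$. This
proves~\eqref{sum}.

As $x\ge2$ and $p\ne q$, convexity shows that
\[
c^{z/2}=\frac{p^x+q^x}{2}>\Bigl(\frac{p+q}{2}\Bigr)^x\ge2^{x(y-1)} .
\]
By Lemma~\ref{lfact}, both $x$ and $y-1$ are at least $z/2$. By
Lemma~\ref{lmax}, one of them is at least $z$. Thus $x(y-1)\ge z^2/2$, and
$c>2^z$.
\end{proof}

\subsection{An upper bound}

Truncating a binomial series in order to produce a small integer is a
classical device, familiar from Runge's method and from Cassels's work on
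Catalan's equation~\cite{ca}. We use it in a non-archimedean form.

\begin{lemma}\label{ltrunc}
Let $A$, $C$ be coprime positive integers, let $x$, $k$ be positive
integers, and put $M=A+C$. If
\[
C^{x+k}\equiv A^x\pmod{M^{k+1}},
\]
then $M\le\binom{x+k}{k}$.
\end{lemma}

\begin{proof}
The expansion of $(1-T)^{-x}$ shows that, in $\mathbb Z[T]$,
\[
(1-T)^x\sum_{j=0}^{k}\binom{x+j-1}{j}T^j\equiv1\pmod{T^{k+1}} .
\]
The left-hand side has degree $x+k$. Substitute $T=M/C$ and multiply by
$C^{x+k}$. With
\[
S=\sum_{j=0}^{k}\binom{x+j-1}{j}M^jC^{k-j},
\]
we obtain
\[
(-A)^xS\equiv C^{x+k}\equiv A^x\pmod{M^{k+1}} .
\]
Since $A$ is prime to $M$, it follows that $S\equiv(-1)^x\pmod{M^{k+1}}$.
As $S>1$, this forces $M^{k+1}\le S+1$. On the other hand, $C<M$ and
$k\ge1$ give
\[
S<M^k\sum_{j=0}^{k}\binom{x+j-1}{j}=\binom{x+k}{k}M^k .
\]
Hence $M^{k+1}\le\binom{x+k}{k}M^k$.
\end{proof}

The next result needs no parity assumption.

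\begin{proposition}\label{pup}
If $(x,y,z)$ is an exceptional solution with $x>z/2$ and $y>z/2$, then
$c<2^z$.
\end{proposition}

\begin{proof}
The argument does not use which of $a$, $b$ is even. After interchanging
$(a,x)$ and $(b,y)$ if necessary, we may therefore assume that $a>b$, so
that $c<\sqrt2\,a$.

If $x>z$, then $a^{z+1}<c^z<2^{z/2}a^z$. Thus $a<2^{z/2}$ and
$c<2^{(z+1)/2}<2^z$.

Let now $x\le z$, and put $k=z-x$ and $M=a+c$. Then $y\ge z+1$ by
Lemma~\ref{lmax}, and $2k+1\le z$ because $x>z/2$. Hence $y\ge2k+2$.
Since $M$ divides $c^2-a^2=b^2$, Eq.~\eqref{main} gives
\[
c^{x+k}\equiv a^x\pmod{M^{k+1}} .
\]
If $k\ge1$, Lemma~\ref{ltrunc} yields $c<M\le\binom zk<2^z$.

There remains the case $x=z$. Here $z\ge3$, since $x=z=2$ implies $y=2$.
So $y\ge4$ and $M^2$ divides $b^y$, whence
\[
c^z\equiv(M-c)^z\equiv(-c)^z+zM(-c)^{z-1}\pmod{M^2}.
\]
We have $M>2$ and $\gcd(M,c)=1$. Reduction modulo $M$ shows that $z$ is
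even, and the congruence then says that $M$ divides $z$. Thus
$c<M\le z<2^z$.
\end{proof}

\section{Main results}\label{smain}

\begin{proof}[Proof of Theorem~\ref{teven}]
Suppose that there is an exceptional solution with $y$ and $z$ even.
Proposition~\ref{plow} gives $c>2^z$. By Lemma~\ref{lfact},
Proposition~\ref{pup} also applies, and it gives $c<2^z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cprimes}]
In an exceptional solution, $y$ or $z$ is odd. Apply Lemma~\ref{ljac} to
the prime factors $d$ of $m+n$ and $d'$ of $m-n$. If $y$ and $z$ are both
odd, then $\jac{-1}{d}=1$, which is~(i). If $y$ is odd and $z$ is even,
then $\jac{-2}{d}=\jac{2}{d'}=1$, which is~(ii). If $y$ is even and $z$ is
odd, then $\jac{2}{d}=\jac{2}{d'}=1$, which is~(iii).

In each case the prime factors of $m+n$ lie in two of the four odd classes
modulo $8$. By Landau's classical estimate, only $O(N/\sqrt{\log N})$
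integers up to $2N$ have this property. Each of them is the sum $m+n$ for
at most $N$ pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cclass}]
By Theorem~\ref{teven}, it is enough to show that $y$ and $z$ are even.
Lemma~\ref{ljac}, with $d=m+n$ and $d'=m-n$, gives
\begin{align*}
m+n\equiv3\pmod 8\ &\Longrightarrow\ z\text{ is even},\\
m+n\equiv7\pmod 8\ &\Longrightarrow\ y\text{ is even},\\
m+n\equiv5\ \text{ or }\ m-n\equiv\pm3\pmod 8\ &\Longrightarrow\
y\equiv z\pmod 2 .
\end{align*}
This disposes of the first four classes.

In the classes $(0,5)$ and $(5,0)$ we have $16\mid b$ and $y\equiv z\pmod2$.
In the classes $(4,3)$ and $(3,4)$ the exponent $y$ is even. So in these
four classes we need only prove that $z$ is even, and we know that
\[
a^x\equiv c^z\equiv9^z\pmod{16}.
\]
If $m$ is even, then $a\equiv7\pmod{16}$. The powers of $7$ modulo $16$ are
$1$ and $7$, so $z$ is even. If $m$ is odd, then $a\equiv9\pmod{16}$, so
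$x\equiv z\pmod2$. Were $x$ and $z$ odd, Eq.~\eqref{main} would give
$n^{2(z-x)}\equiv-1\pmod m$. Then $-1$ would be a fourth power modulo $m$,
and every prime factor of $m$ would be $\equiv1\pmod8$. This contradicts
$m\equiv\pm3\pmod8$.

For the class $(4,1)$, Ghadermarzi~\cite[\S5.1]{gh} has shown by
biquadratic reciprocity that $x$, $y$ and $z$ are even in every solution.
\end{proof}

\noindent\textbf{Remark.} The first four classes in
Corollary~\ref{cclass} are exactly those with $4\mid mn$ and
$m+n\equiv3\pmod8$. Together with the theorem of Han and Yuan quoted in
Section~\ref{sint}, they show that Conjecture~\ref{cj} is true whenever
$m+n\equiv3\pmod 8$.

\section{Further results: Eisenstein triples}\label{seis}

From now on $a$, $b$, $c$ satisfy~\eqref{eis}, and $(x,y,z)$ is a solution
of Eq.~\eqref{eiseq}. The constants implied by $\ll$ and $O$ are absolute
and effectively computable.

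The numbers $a$, $b$, $c$ are pairwise coprime, $c$ is prime to $6$, and
$a\ne b$. By symmetry we assume that $a>b$. Then $c<\sqrt3\,a$, and
\begin{equation}\label{3b}
3b^2=(2c-2a-b)(2c+2a+b)>3c .
\end{equation}
Thus $\sqrt c<b<a<c$. It follows from Eq.~\eqref{eiseq} that $x<z$ and
$y<z$, so that $z\ge2$. We put
\[
k=z-2x .
\]

\subsection{Linear forms and a bound for the exponents}

We need three estimates for linear forms in two logarithms, in weakened
form. Part a) follows from Laurent, Mignotte and
Nesterenko~\cite[Th\'eor\`eme~3]{lmn}, part b) from Bugeaud and
Laurent~\cite{bl}, and part c) from Bugeaud~\cite[Theorem~2]{bu}. The
absolute logarithmic height is denoted by $\hh$. An integer is said to
divide a rational number if it divides its numerator.

\begin{lemma}\label{llog}
a) Let $\alpha$ be a quadratic number of modulus one which is not a root
of unity, and let $N\ge2$ be an integer. Then
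\[
\log|\alpha^N-1|\ge-O\bigl(\max\{1,\hh(\alpha)\}(\log N)^2\bigr).
\]

Now let $Q\ge2$ be an integer, and let $\alpha_1$, $\alpha_2$ be
multiplicatively independent rational numbers whose numerators and
denominators are prime to $Q$. Put $H_i=\max\{\hh(\alpha_i),\log Q\}$. Let
$b_1$, $b_2$ be positive integers, put $B=\max\{2,b_1,b_2\}$, and suppose
that $Q^t$ divides $\alpha_1^{b_1}-\alpha_2^{b_2}$.

b) If $Q$ is prime, then $t\ll Q\,H_1H_2(\log B)^2$.

c) If $Q\not\equiv2\pmod4$, $\alpha_1\equiv\alpha_2\equiv1\pmod Q$ and
$b_2=1$, then
\[
t\ll\frac{H_1H_2}{(\log Q)^4}\,\bigl(\max\{\log B,\log Q\}\bigr)^2 .
\]
\end{lemma}

The next lemma is the counterpart in $\mathbb Z[\omega]$, where
$\omega=e^{2\pi i/3}$, of an estimate used in $\mathbb Z[i]$ by Cipu and
Mignotte~\cite{cm}.

\begin{lemma}\label{larch}
We have
\[
y\ge\frac z2-O\bigl((\log z)^2\bigr)\qquad\text{and}\qquad
|k|\ll(\log z)^2+\frac{z}{\log c}.
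\]
\end{lemma}

\begin{proof}
The number $\gamma=a^x-\omega b^y$ has norm $c^z$. A common divisor of
$\gamma$ and $\bar\gamma$ divides $\sqrt{-3}$, and $3\nmid c$, so they are
coprime. Hence $\gamma=\varepsilon\eta^z$, where $\varepsilon$ is a unit and
$\eta\in\mathbb Z[\omega]$ has norm $c$. The quotient
$\alpha=\eta/\bar\eta$ has modulus one and height $\frac12\log c$, so it is
not a root of unity. The number $\theta=\gamma/\bar\gamma$ satisfies
\[
\theta^3=\alpha^{3z},\qquad
|\theta-1|=\frac{\sqrt3\,b^y}{c^{z/2}},\qquad
|\theta-\omega^2|=\frac{\sqrt3\,a^x}{c^{z/2}} .
\]
Each of the three factors of $\theta^3-1$ has modulus at most $2$, and
$a,b<c$. Therefore
\[
|\alpha^{3z}-1|\le4\sqrt3\;c^{\min(x,y)-z/2}.
\]
Lemma~\ref{llog}\,a) gives $\min(x,y)\ge z/2-O((\log z)^2)$. This proves
the first assertion and bounds $k$ from above. In the other direction,
$c^z>a^{2x}>3^{-x}c^{2x}$ and $x<z$ give
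\begin{equation}\label{kneg}
-k<\frac{z\log3}{\log c},
\end{equation}
which completes the proof.
\end{proof}

We now take one of the bases as modulus in Bugeaud's estimate, as is done
by Miyazaki and Pink~\cite{mp}.

\begin{proposition}\label{pz}
The exponent $z$ is bounded by an effectively computable absolute constant.
\end{proposition}

\begin{proof}
By Eq.~\eqref{eiseq}, $b^y$ divides $c^z-a^{2x}$. Let $\ell$ be a prime
factor of $b$. Lemma~\ref{llog}\,b), with $Q=\ell$, gives
$y\ll c(\log c)^2(\log z)^2$. By Lemma~\ref{larch} the same bound holds for
$z$, and so
\begin{equation}\label{zc}
\log z\ll\log c .
\end{equation}

Put $\alpha_1=a^2/c^2$ and $\alpha_2=c^k$. Then $b^y$ divides
$\alpha_1^x-\alpha_2$. Since $c^2-a^2=b(a+b)$, we have
$\alpha_1\equiv1\pmod b$, and hence $\alpha_2\equiv1\pmod b$ as well. If $b$
is even, then $a$ and $c$ are odd, and the same identity shows that
$8\mid b$.

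Suppose that $k\ne0$. Then $\alpha_1$ and $\alpha_2$ are multiplicatively
independent, and Lemma~\ref{llog}\,c) applies with $Q=b$, $H_1=2\log c$ and
$H_2=|k|\log c$. In view of $b>\sqrt c$ and~\eqref{zc}, it gives $y\ll|k|$.
If $k=0$, then
\[
y\,\vv_\ell(b)\le\vv_\ell(\alpha_1^x-1)=\vv_\ell(b)+\vv_\ell(x),
\]
so $y\ll\log z$. In both cases Lemma~\ref{larch} leads to
\[
z\ll(\log z)^2+\frac{z}{\log c}.
\]
This bounds $z$ when $c$ exceeds a suitable absolute constant. For smaller
$c$, the bound is supplied by~\eqref{zc}.
\end{proof}

\subsection{Fixed exponents}

The remaining step rests on theorems of Runge and Skolem. Effective
versions of both are proved by Walsh~\cite{wa}.

\begin{lemma}\label{lrunge}
Let $G\in\mathbb Z[U,V]$ be irreducible over $\mathbb Q$. Suppose that
$G(0,0)=0$, or that the homogeneous part of highest degree of $G$ is not a
constant multiple of a power of an irreducible polynomial in
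$\mathbb Q[U,V]$. Then the coprime integers $u$, $v$ with $G(u,v)=0$ are
effectively bounded in terms of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{teis}]
By Proposition~\ref{pz}, and because $x,y<z$, it suffices to bound $c$
effectively for a fixed triple $(x,y,z)\ne(1,1,2)$. We may assume that
$c>3^z$. Then~\eqref{kneg} gives $2x\le z$. If we also had $2y\le z$, then
\[
c^z\le a^z+(ab)^{z/2}+b^z\le c^{z-2}(a^2+ab+b^2)=c^z,
\]
and equality would force $(x,y,z)=(1,1,2)$. Hence
\begin{equation}\label{order}
2x\le z<2y .
\end{equation}

Put $w=2c-2a-b$, which is positive by~\eqref{3b}. Write $b/w=u/v$ with
coprime positive integers $u$, $v$, and put $\delta=4v^2/w$. The identity
in~\eqref{3b} gives $\delta(2c+2a+b)=12u^2$, and it follows that
\[
\delta a=(u-v)(3u+v),\qquad \delta b=4uv,\qquad \delta c=3u^2+v^2 .
\]
Since $\gcd(a,b)=1$, the number $\delta$ is an integer. It divides $4v^2$
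and $12u^2$, so it divides $12$. We may therefore fix $\delta$ too. Consider
the forms
\[
\mathsf a=\frac{(U-V)(3U+V)}{\delta},\qquad
\mathsf b=\frac{4UV}{\delta},\qquad
\mathsf c=\frac{3U^2+V^2}{\delta}
\]
and the polynomial
\[
F=\mathsf a^{2x}+\mathsf a^x\mathsf b^y+\mathsf b^{2y}-\mathsf c^z .
\]
The point $(u,v)$ is a zero of some factor $G\in\mathbb Z[U,V]$ of $F$
which is irreducible over $\mathbb Q$. These factors can be computed, so it
is enough to check that Lemma~\ref{lrunge} applies to each of them.

Suppose that $G(0,0)\ne0$. By~\eqref{order}, the part of highest degree of
$F$ is $\mathsf b^{2y}$. Hence that of $G$ is a monomial
$G^*=\kappa U^iV^j$, with $i+j\ge1$. At the points
\[
P_1=\frac{\sqrt\delta}{2}\,(1,1),\qquad
P_2=\frac{\sqrt\delta}{2\sqrt3}\,(-1,3),
\]
the triple $(\mathsf a,\mathsf b,\mathsf c)$ takes the values $(0,1,1)$ and
$(0,-1,1)$. Thus, for an indeterminate $T$ and $r=1,2$,
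\[
F(TP_r)=T^{4y}-T^{2z}\ne0 .
\]
The polynomial $G(TP_r)$ divides this one. Its constant term $G(0,0)$ is
nonzero, so all its zeros are roots of unity. Its leading coefficient is
$G^*(P_r)$, and therefore $|G^*(P_r)|=|G(0,0)|$. Consequently
\[
1=\left|\frac{G^*(P_2)}{G^*(P_1)}\right|=3^{(j-i)/2}.
\]
So $i=j\ge1$, and $G^*$ is divisible by both $U$ and $V$.

Lemma~\ref{lrunge} thus applies in every case. It bounds $u$ and $v$, and
with them $c$.
\end{proof}

\end{document}
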